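\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{\operatorname{M}}

\begin{document}

\title[Shuffling centrally symmetric tilings]{An Elementary Proof of the Shuffling Theorem for Centrally Symmetric Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai proved a shuffling theorem for the centrally symmetric lozenge tilings of doubly-dented hexagons (\texttt{arXiv:1906.03759}), and Byun later deduced it from the Cohn--Larsen--Propp product formula (\texttt{arXiv:1906.04533}). We give a proof that needs no enumeration formula, determinant or graphical condensation. One telescoping sum gives the effect of moving a single dent, and one cancellation then yields both equalities of the theorem. The Cohn--Larsen--Propp formula comes out as a special case.
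\end{abstract}

\maketitle

\section{Introduction}

MacMahon's enumeration of boxed plane partitions \cite{Mac} gives a product formula for the number of lozenge tilings of a hexagon. Cohn, Larsen and Propp extended it to semihexagons with dents. Write $[m]=\{1,\dots,m\}$, and let $\M(R)$ be the number of lozenge tilings of a region $R$. Fix an integer $a\geq 0$. For a $k$-element set $S\subseteq[a+k]$, the \emph{dented semihexagon} $T(S)$ is the lattice trapezoid with north side $a$, legs $k$ and base $a+k$, with the up-pointing unit triangles at the positions $S$ along its base removed. These triangles are the \emph{dents}. Then \cite[Proposition 2.1]{CLP}
\begin{equation}\label{CLPeq}
\M(T(S))=\frac{\Delta(S)}{\Delta([k])},\qquad\text{where}\quad \Delta(S):=\prod_{s,s'\in S,\ s<s'}(s'-s).
\end{equation}

Lai and Rohatgi \cite{LR} studied hexagons with unit triangles of both orientations removed along a horizontal axis. They found that shuffling the orientations multiplies the tiling number by an explicit product. Lai \cite{Lai} proved the analogue for centrally symmetric tilings, which settled a conjecture of Ciucu \cite{Ciu4}. This analogue is our subject.

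Let $N\geq h\geq 0$ be integers, and take the hexagon whose sides, clockwise from the north, are $N-h,h,h,N-h,h,h$. Its \emph{axis} is the diagonal from the west vertex to the east vertex. Label the unit intervals of the axis $1,\dots,N$ from left to right. The half-turn about the center takes position $t$ to
\[\overline t:=N+1-t,\]
and we put $\overline S:=\{\overline t: t\in S\}$. Given $X\subseteq[N]$, remove the up-pointing unit triangles at the positions $X$ and the down-pointing ones at the positions $\overline X$. Also fix a set $C=\overline C$ of \emph{barriers}, disjoint from $X\cup\overline X$; no lozenge may cross the axis at a barrier. We call the resulting region $CS(X)$, and we write $\M_c$ for the number of tilings that are invariant under the half-turn. A \emph{flip} replaces an element $s\in X$ such that $\overline s\notin X$ by $\overline s$. It does not change $|X|$ or $X\cup\overline X$.

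The region $CS_{x,y}(U;D;B)$ of \cite{Lai}, where $U,D,B$ are sets of positions in the left half of the axis, is the case
\[N=x+y+2|U\cup D|,\qquad h=y+|U|+|D|,\qquad X=U\cup\overline D,\qquad C=B\cup\overline B.\]
If $U\cup D=U'\cup D'$ and $U\cap D=U'\cap D'$, then $(U',D')$ arises from $(U,D)$ by transferring, one at a time, indices that lie in just one of the two sets to the other set. Each transfer preserves $N$ and $h$, and changes $X$ by a flip (or not at all, if the index is the central position).

\begin{thm}[Shuffling Theorem for Centrally Symmetric Tilings {\cite[Theorem 1.2]{Lai}}]\label{main}
Let $X'$ be obtained from $X$ by a sequence of flips, and let $\lambda=\Delta(X)/\Delta(X')$. Then
\begin{equation}\label{maineq}
\M_c(CS(X))=\lambda\,\M_c(CS(X'))\qquad\text{and}\qquad \M(CS(X))=\lambda^2\,\M(CS(X')).
\end{equation}
In particular, if $U\cup D=U'\cup D'$ and $U\cap D=U'\cap D'$, then
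\[
\frac{\M_c(CS_{x,y}(U;D;B))}{\M_c(CS_{x,y}(U';D';B))}
=\sqrt{\frac{\M(CS_{x,y}(U;D;B))}{\M(CS_{x,y}(U';D';B))}}
=\frac{\Delta(U\cup\overline D)}{\Delta(U'\cup\overline{D'})}
\]
whenever the denominators are nonzero.\footnote{The proviso is implicit in \cite{Lai}. For instance, there is no centrally symmetric tiling when $x$ and $y$ are both odd.}
\end{thm}

Lai's proof is an induction with several cases. It uses Ciucu's version of Kuo condensation \cite{Ciu3} for the inductive step and \eqref{CLPeq} for the base cases. The simplest earlier proof that we know is Byun's \cite{Byun}. He cuts the region along the axis, evaluates the pieces by \eqref{CLPeq}, and factors the resulting products to see that their ratio does not depend on the lozenges crossing the cut. For the equality with the square root he invokes the general shuffling theorem of \cite{LR}, which he reproves, with weights, from a second factorization lemma. Fulmek \cite{Ful} independently proved the general theorem by the same cut.

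We keep the cut of Byun and Fulmek, and simplify the argument in two ways. First, we never count the tilings of any piece. Formula \eqref{CLPeq} is equivalent to the case $y=0$ of the theorem, so a proof that quotes it takes that case for granted. Its proof in \cite{CLP} extends the count to unordered tuples, shows that the extension is a skew-symmetric polynomial, and determines its degree and one coefficient. Other standard proofs use the Vandermonde determinant or Weyl's dimension formula. We need only the ratio of two counts that differ in one dent, and this comes from a single summation by parts. Second, we make one flip at a time. The two factorization lemmas and the general shuffling theorem are then replaced by one observation: a lozenge crossing the axis and its image under the half-turn contribute reciprocal factors.

Section 2 derives \eqref{CLPeq} from the theorem and is not used afterwards. The proof itself occupies Sections 3 and 4, and relies on no outside result.

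\section{Enumeration of dented semihexagons}

Take $|X|=h$, which is the case $y=0$, and use no barriers. No lozenge can then cross the axis, so $\M_c(CS(X))=\M(T(X))$, and \eqref{CLPeq} clearly implies the theorem in this case.

Conversely, move one dent of $T(X)$ from $s$ to a vacant position $s'$. Widening the semihexagon to the left or to the right only adds forced lozenges, so we may arrange that $s'=\overline s$. The move is now a flip, and by Theorem \ref{main} it preserves $\M(T(X))/\Delta(X)$. Such moves lead from any $X$ to $[h]$, and $T([h])$ has exactly one tiling. This gives \eqref{CLPeq}.

\section{A telescoping sum and other preliminaries}

Put $g(S):=\M(T(S))$, with the north side $a$ fixed and $g(\emptyset)=1$. We recall the usual row-by-row recurrence (see \cite{CLP,Ful}): for $s_1<\dots<s_k$,
\begin{equation}\label{rec}
g(\{s_1,\dots,s_k\})=\sum_{s_1\leq v_1<s_2\leq v_2<\dots\leq v_{k-1}<s_k} g(\{v_1,\dots,v_{k-1}\}).
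\end{equation}
Indeed, the dents cut the bottom row into strips, and each up-pointing triangle of a strip must be paired within that strip. The two outer strips are balanced, so their tilings are forced. The strip between $s_j$ and $s_{j+1}$ contains the down-pointing triangles numbered $s_j,\dots,s_{j+1}-1$, and one fewer up-pointing triangle. Exactly one down-pointing triangle, say $v_j$, is therefore paired with the row above, and each choice of $v_j$ forces the rest of the strip. What remains to be tiled is $T(\{v_1,\dots,v_{k-1}\})$.

\begin{lem}\label{tele}
Let $k\geq1$ and $W=\{w_0<\dots<w_k\}\subseteq[a+k]$. For every polynomial $p$ of degree less than $k$,
\begin{equation}\label{alt}
\sum_{i=0}^k(-1)^i\,g(W\setminus\{w_i\})\,p(w_i)=0.
\end{equation}
\end{lem}

\begin{proof}
We use induction on $k$. If $k=1$, then both values of $g$ are $1$ and $p$ is constant.

Let $k\geq2$. For $1\leq j\leq k$, call $I_j=\{w_{j-1},\dots,w_j-1\}$ the $j$th \emph{gap}. Let $G_j$ be the sum of $g$ over the sets formed by choosing one element from each gap other than $I_j$, and put $G_0=G_{k+1}=0$. Deleting $w_i$ from $W$ merges $I_i$ with $I_{i+1}$, or discards an end gap if $i=0$ or $i=k$. An element of the merged gap lies in one of its two parts, so \eqref{rec} gives
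\[g(W\setminus\{w_i\})=G_i+G_{i+1}\qquad(0\leq i\leq k).\]
Put $q(t)=p(t+1)-p(t)$, so that $p(w_j)-p(w_{j-1})=\sum_{v\in I_j}q(v)$. The left side of \eqref{alt} equals
\[
\sum_{j=1}^k(-1)^jG_j\,\bigl(p(w_j)-p(w_{j-1})\bigr)
=\sum_{v_1\in I_1,\dots,v_k\in I_k}\ \sum_{j=1}^k(-1)^j\,g(\{v_1,\dots,v_k\}\setminus\{v_j\})\,q(v_j).
\]
Since $q$ has degree less than $k-1$, every inner sum vanishes by the induction hypothesis.
\end{proof}

Now let $P\subseteq[a+k]$ have $k-1$ elements, and let $s,s'$ be two further positions in $[a+k]$. Apply the lemma to $W=P\cup\{s,s'\}$ and $p(t)=\prod_{r\in P}(t-r)$. Only two terms of \eqref{alt} survive, so they have the same absolute value. That is,
\begin{equation}\label{move}
g(P\cup\{s\})=g(P\cup\{s'\})\prod_{r\in P}\frac{|s-r|}{|s'-r|}.
\end{equation}

\begin{rmk}
Once \eqref{CLPeq} is known, \eqref{alt} is the classical fact that a divided difference of order $k$ annihilates polynomials of degree less than $k$. The telescoping above is a discrete relative of the Hermite--Genocchi formula for divided differences. For the connection of that subject with Gelfand--Tsetlin patterns, see Olshanski \cite{Ols}. Splitting a merged range of summation is also a step in the proof in \cite{CLP}.
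\end{rmk}

\section{Proof of the main theorem (Theorem \ref{main})}

The factors $\lambda$ multiply along a sequence of flips, so it suffices to prove \eqref{maineq} for one flip. Let $X=R\cup\{s\}$ and $X'=R\cup\{\overline s\}$, where $s,\overline s\notin R$. Then
\[\lambda=\prod_{r\in R}\frac{|s-r|}{|\overline s-r|}.\]

Take $a=N-h$. In a tiling of $CS(X)$, let $Z$ be the set of positions at which a lozenge crosses the axis. The upper half of the hexagon has $h$ more up-pointing than down-pointing triangles, so $Z$ is an $(h-|X|)$-element subset of $[N]\setminus(X\cup\overline X\cup C)$. This family of sets $Z$ is the same for $X'$ as for $X$, and it is closed under $Z\mapsto\overline Z$.

Removing the crossing lozenges leaves $T(X\cup Z)$ above the axis and the half-turn image of $T(X\cup\overline Z)$ below it. A tiling is centrally symmetric exactly when $Z=\overline Z$ and its lower part is the image of its upper part. Hence
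\begin{equation}\label{cut}
\M(CS(X))=\sum_Z g(X\cup Z)\,g(X\cup\overline Z),\qquad
\M_c(CS(X))=\sum_{Z=\overline Z}g(X\cup Z),
\end{equation}
and the same holds for $X'$.

Apply \eqref{move} with $k=h$, $P=R\cup Z$ and $s'=\overline s$. Since $|\overline s-z|=|s-\overline z|$, we get
\[
g(X\cup Z)=\lambda\,\rho(Z)\,g(X'\cup Z),\qquad\text{where}\quad
\rho(Z):=\prod_{z\in Z}\frac{|s-z|}{|s-\overline z|}.
\]
Replacing $Z$ by $\overline Z$ exchanges the numerator and the denominator of $\rho(Z)$. Thus $\rho(Z)\rho(\overline Z)=1$ for every $Z$, and $\rho(Z)=1$ when $Z=\overline Z$. Each term of the first sum in \eqref{cut} is therefore $\lambda^2$ times the corresponding term for $X'$, and each term of the second sum is $\lambda$ times the corresponding term for $X'$. This proves \eqref{maineq}. \qed

\end{document}
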